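\documentclass[11pt]{amsart}
\usepackage[text={6in,8.5in}]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cX}{\mathcal X}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\val}{val}

\title{Brill--Noether Existence for Graphs with Isolated Cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Baker conjectured that a finite graph of genus $g$ has a divisor of degree $d$ and rank at least $r$ whenever $(r+1)(g-d+r)\le g$. We prove that such a divisor exists whenever $(r+1)(g-d+r)\le m$, provided that the graph has $m$ disjoint cycles, each much shorter than the edges that meet it. The rest of the graph is arbitrary, and so is the rank. The proof replaces these cycles by elliptic curves. It uses the fact, which we also prove, that the Brill--Noether locus of a semistable curve specializes to every multidegree once the Brill--Noether number is at least the toric rank. The conjecture itself remains open.
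\end{abstract}

\maketitle

\section{Introduction}

A \emph{graph} $\Gamma$ is finite, connected and loopless, and may have parallel edges. Its \emph{genus} is $g=|E(\Gamma)|-|V(\Gamma)|+1$. A \emph{divisor} is a function $D:V(\Gamma)\to\ZZ$. It has \emph{degree} $\sum_v D(v)$, and it is \emph{effective} if it has no negative value. Two divisors are \emph{equivalent} if they differ by
$$\Delta f(v)=\sum_{vw}\bigl(f(w)-f(v)\bigr)$$
for some $f:V(\Gamma)\to\ZZ$, the sum running over the edges at $v$. We write $|D|$ for the set of effective divisors equivalent to $D$. The \emph{rank} $r(D)$ is the largest $r$ such that $|D-E|\ne\emptyset$ for every effective $E$ of degree $r$, and is $-1$ if $|D|=\emptyset$. Put
$$\rho(g,r,d)=g-(r+1)(g-d+r).$$

Baker \cite[Conjecture 3.9]{Baker} conjectured that $\Gamma$ has a divisor of degree $d$ and rank at least $r$ whenever $\rho\ge0$. He proved the corresponding statement for metric graphs, but the divisor found there need not be supported on vertices, and the two theories do differ \cite{DSW}. The conjecture is known for several families, including graphs of genus at most five \cite{AR} and cactus graphs \cite{Duong}. In degree $g-1$ it predicts rank $\lfloor\sqrt g\rfloor-1$, and Manjunath \cite{Man} obtained this up to a constant factor for certain regular expanders. Our aim is to find divisors of every rank on graphs that need be neither tree-like nor expanding.

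Let $G$ be a graph with $n\geq 1$ edges and let $\ell:E(G)\to\ZZ_{>0}$. We denote by $G_\ell$ the graph obtained by turning each edge $e$ into a path of $\ell(e)$ edges. For a subgraph $Z\subset G$, let $\ell(Z)$ be its total length. A subgraph $H\subset G$, not necessarily connected, is \emph{isolated} if
\begin{equation}\label{eq:isolated}
\ell(e)\ \ge\ N\,\ell(Z),\qquad N=(10n)^{2n+4},
\end{equation}
for every component $Z$ of $H$ and every edge $e\notin H$ that meets $Z$ and is not a bridge of $G$. No condition is placed on the other edges. Let $m(H)$ be the number of blocks of $H$ that contain a cycle. If $H$ is a disjoint union of $m$ cycles, then $m(H)=m$.

In Section \ref{sec:potentials} we encode divisors of rank $-1$ by real functions on the vertices. In Section \ref{sec:curves} we turn to semistable curves. The specialization argument proposed in \cite{Cap} has a gap \cite[Remark 4.8]{BJ}, because the closure of the Brill--Noether locus need not meet the special fiber of the Picard scheme; see also \cite{CM}. We show that it meets every component of that fiber when $\rho$ is at least the genus of the dual graph.

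Our main result is Theorem \ref{thm:main} in Section \ref{sec:graphs}: if $H$ is isolated and $(r+1)(g-d+r)\le m(H)$, then $G_\ell$ has a divisor of degree $d$ and rank at least $r$. In Section \ref{sec:examples} we recover the theorem on cactus graphs and give other families on which the conjecture holds up to one chip, or up to a constant factor. The argument does not make use of the remaining $g-m(H)$ cycles, and so it falls short of the full conjecture.

\section{Divisors and potentials}
\label{sec:potentials}

We use three published facts. The first two are due to Baker and Norine \cite{BN}. The third combines Luo's theorem on rank-determining sets \cite{Luo} with the equality of discrete and metric ranks \cite{HKN}. Let $K(v)=\val(v)-2$.
\begin{enumerate}
\item[(A)] Every divisor satisfies $r(D)-r(K-D)=\deg D+1-g$.
\item[(B)] If $\deg D=g-1$ and $|D|=\emptyset$, then the vertices can be ordered so that $D$ is equivalent to the divisor whose value at $v$ is one less than the number of edges joining $v$ to earlier vertices.
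\item[(C)] If $D$ is a divisor on $G_\ell$ and $r(D)<j$, then $|D-E|=\emptyset$ for some effective $E$ of degree $j$ supported on $V(G)$.
\end{enumerate}

\begin{lemma}\label{lem:test}
Let $D$ be a divisor of degree $d$ on $G_\ell$ with $r(D)<r$, and suppose that $k=g-d+r\ge1$. Then there are effective divisors $E$ and $F$ of degrees $r$ and $k-1$, supported on $V(G)$, such that $|D-E+F|=\emptyset$.
\end{lemma}

\begin{proof}
Choose $E$ by (C). By (A), the divisor $K-D+E$ has rank $k-2$. So (C) gives $F$ with $|K-D+E-F|=\emptyset$. This divisor has degree $g-1$, and (A) finishes the proof.
\end{proof}

A \emph{potential} on a graph is a real function $\varphi$ on its vertices such that $\varphi(w)-\varphi(v)\notin\ZZ$ for every edge $vw$. Its \emph{slope} from $v$ to $w$ is $x_{vw}=\lfloor\varphi(w)-\varphi(v)\rfloor$, so that
$$x_{vw}+x_{wv}=-1.$$
We write $\partial\varphi(v)=\sum_{vw}x_{vw}$, and we call $\varphi$ a \emph{witness} for $D$ if $D(v)+\partial\varphi(v)=-1$ at every vertex.

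\begin{lemma}\label{lem:witness}
A divisor $D$ of degree $g-1$ with $|D|=\emptyset$ has a witness.
\end{lemma}

\begin{proof}
Take an order as in (B), and let $D+\Delta f$ be the divisor described there. Let $\varepsilon$ be a strictly increasing function from the ordered vertices to $(0,1)$, and put $\varphi=f+\varepsilon$. The slope from $v$ to $w$ is $f(w)-f(v)-1$ if $w$ is earlier than $v$, and $f(w)-f(v)$ otherwise. Summing over the edges at $v$ gives the claim.
\end{proof}

\begin{lemma}\label{lem:bound}
Every slope of a potential $\varphi$ satisfies
$$\bigl|x_{vw}+\tfrac12\bigr|\ \le\ \sum_u\bigl|\partial\varphi(u)+\tfrac12\val(u)\bigr|.$$
\end{lemma}

\begin{proof}
The number $s_{vw}=x_{vw}+\frac12$ is antisymmetric, and it is positive exactly when $\varphi(w)>\varphi(v)$. We may assume $s_{vw}>0$. Add the identities $\sum_{uu'}s_{uu'}=\partial\varphi(u)+\frac12\val(u)$ over the set $U=\{u:\varphi(u)\le\varphi(v)\}$. Edges inside $U$ cancel. Every edge leaving $U$ contributes a positive term, and $s_{vw}$ is one of these terms.
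\end{proof}

We will need to follow a witness for $D$ along the path $v_0,\dots,v_{\ell(e)}$ that replaces an edge $e$. If $x_i$ is the slope from $v_{i-1}$ to $v_i$, then the equation at an interior vertex reads
\begin{equation}\label{eq:path}
x_{i+1}=x_i-D(v_i).
\end{equation}
Moreover, given integers $x_i$, values at the two ends extend to a potential on the path with these slopes if and only if
\begin{equation}\label{eq:window}
\sum_i x_i\ <\ \varphi(v_{\ell(e)})-\varphi(v_0)\ <\ \sum_i x_i+\ell(e).
\end{equation}

\section{Special line bundles on semistable curves}
\label{sec:curves}

Let $X_0$ be a connected projective nodal curve over $\CC$ with smooth components $X_v$. By \cite[Appendix B]{Baker}, it is the special fiber of a flat projective family $\cX$ over $R=\CC[[t]]$ with regular total space and smooth generic fiber. Fix any such family. Let $\gamma$ be the genus of the dual graph, and let $m$ be the sum of the genera of the components. The generic fiber has genus $g=\gamma+m$. The \emph{multidegree} of a line bundle on $X_0$ is a divisor on the dual graph.

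The next proof follows the determinantal proof of the classical existence theorem, due to Kempf and to Kleiman and Laksov \cite[Chapter VII]{ACGH}. The additional point is that the class they compute stays nonzero on the generalized Jacobian of $X_0$, although this variety is not complete.

\begin{theorem}\label{thm:curves}
Suppose that $r\ge0$, $k=g-d+r\ge1$ and $(r+1)k\le m$. Let $D$ be any divisor of degree $d$ on the dual graph. Then there are a finite extension $R'=\CC[[s]]$ of $R$ and a line bundle $\cL$ on $\cX\times_R R'$ that has multidegree $D$ on $X_0$ and has at least $r+1$ independent sections on the generic fiber.
\end{theorem}

\begin{proof}
The scheme $P=\Pic^0_{\cX/R}$ is smooth, separated and of finite type over $R$ \cite[Section 9.4]{BLR}. Write $P_\eta$ and $P_0$ for its fibers. By Hensel's lemma, a section of $\cX$ passes through every smooth point of $X_0$. Hence there is a universal line bundle on $\cX\times_R P$, trivial along one section. Twisting it by sections, we obtain a line bundle $\cP$ of multidegree $D$. Let $W\subset P_\eta$ be the locus where the corresponding bundle has at least $r+1$ sections.

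It is enough to show that the closure of $W$ meets $P_0$. Indeed, we can then choose an integral curve in this closure that passes through a closed point of $P_0$ and is not contained in $P_0$. Normalizing and completing gives a map $\Spec R'\to P$, and we pull back $\cP$.

Let $\pi$ be the projection to $P$. Let $Y$ be a sum of disjoint sections whose degree on each component is so large that $\cP(Y)$ has no first cohomology on any fiber. Then
$$\cE=\pi_*\cP(Y)\longrightarrow\cF=\pi_*\bigl(\cP(Y)|_Y\bigr)$$
is a map of vector bundles that computes the cohomology of $\cP$ after any base change. Consider its Porteous class
$$\omega=\det\bigl(c_{k+j-i}(\cF-\cE)\bigr)_{0\le i,j\le r}.$$
By \cite[Theorem 14.4]{Fulton}, the class $\omega\cap[P_\eta]$ is represented by a cycle supported on $W$, whatever the dimension of $W$. The specialization map on Chow groups $A_*(P_\eta)\to A_*(P_0)$ sends a subvariety to the special fiber of its closure, and commutes with Chern classes of bundles on $P$ \cite[Section 20.3]{Fulton}. If the closure of $W$ missed $P_0$, we would therefore have $\omega\cap[P_0]=0$. We show that this class is nonzero.

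Let $A=\prod_v\Pic^0(X_v)$. This is an abelian variety of dimension $m$, with ample class $\theta=\sum_v\theta_v$, where $\theta_v$ is the theta class of the factor. Restriction to the components gives a map $q:P_0\to A$, which presents $P_0$ as an extension of $A$ by a torus of dimension $\gamma$. Call a line bundle on $P_0$ \emph{negligible} if it is the pullback of an algebraically trivial line bundle on $A$.

Let $\cP_v$ be a Poincar\'e bundle of degree $D(v)$ on $X_v\times\Pic^0(X_v)$, trivial over one point of $X_v$. Its restriction over any point of $X_v$ is then algebraically trivial. We may choose it so that $\cP|_{X_v\times P_0}$ is the pullback of $\cP_v$ tensored with a line bundle $M_v$ from $P_0$. On the component that meets the trivializing section, $M_v$ is negligible. Comparing the two descriptions of $\cP$ at a node shows that $M_v\otimes M_w^{-1}$ is negligible when $v$ and $w$ are adjacent. Hence all the $M_v$ are negligible, and so are the restrictions of $\cP$ to the nodes. Now push forward the exact sequence
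$$0\longrightarrow\cP|_{X_0\times P_0}\longrightarrow\bigoplus_v\cP|_{X_v\times P_0}\longrightarrow\bigoplus_{\text{nodes }p}\cP|_{\{p\}\times P_0}\longrightarrow0.$$
The derived pushforward of $\cP_v$ has total Chern class $e^{-\theta_v}$ up to numerical equivalence \cite[Chapter VII]{ACGH}. It follows that $(\cF-\cE)|_{P_0}=q^*\xi$ for a $K$-theory class $\xi$ on $A$ whose total Chern class is numerically $e^\theta$. Evaluating the determinant as in the same reference, we find $\omega\cap[P_0]=q^*\alpha$, where $\alpha$ is numerically equivalent to
$$\prod_{i=0}^r\frac{i!}{(k+i)!}\ \theta^{(r+1)k}.$$
Thus $\beta=\theta^{\,m-(r+1)k}\cap\alpha$ is a zero-cycle of positive degree.

As a torsor, $P_0$ is the fiber product of $\gamma$ line bundles $N_1,\dots,N_\gamma$ on $A$ with their zero sections removed. These bundles are algebraically trivial, because $P_0$ is an extension of commutative groups \cite[Chapter VII]{Serre}. Pullback to a line bundle minus its zero section is surjective on Chow groups, and its kernel is the image of the first Chern class \cite[Example 2.6.3]{Fulton}. Applying this $\gamma$ times gives
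$$\ker q^*=\sum_i c_1(N_i)\cap A_*(A).$$
Every zero-cycle in this kernel has degree zero. Hence $q^*\beta\ne0$, and so $q^*\alpha\ne0$.
\end{proof}

\begin{example}[Two rational components]
The hypothesis $(r+1)k\le m$ says that $\rho\ge\gamma$, and it cannot be weakened to $\rho\ge\gamma-1$. Let $X_0$ consist of two rational curves meeting twice, and take $r=d=0$. The only line bundle of degree zero with a section on the generic fiber is trivial, and it does not specialize to the multidegree $(1,-1)$.
\end{example}

For an edge $vw$ of the dual graph, let $p_{vw}$ be the corresponding node. The following is a version of the usual vanishing argument for acyclic orientations; compare \cite{AB}.

\begin{lemma}\label{lem:section}
Let $\cL$ be as in Theorem \ref{thm:curves}. Let $E$ and $F$ be effective divisors on the dual graph, supported on vertices of genus zero, with $\deg E=r$. Let $\varphi$ be a potential, with slopes $x_{vw}$, such that $(D-E+F+\partial\varphi)(v)=-1$ at every vertex of genus zero. Then for some vertex $v$ of positive genus, the bundle $\cL|_{X_v}\bigl(\sum_{vw}x_{vw}\,p_{vw}\bigr)$ has a nonzero section.
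\end{lemma}

\begin{proof}
Lift $E$ and $F$ to sums $\tilde E$ and $\tilde F$ of sections of $\cX$, and put $f=\lfloor\varphi\rfloor$. Tensor $\cL$ with the pullback of $\cO_\cX\bigl(\tilde F-\tilde E+\sum_w f(w)X_w\bigr)$. The result has a nonzero section on the generic fiber, because $\tilde E$ imposes at most $r$ conditions. By semicontinuity it has a nonzero section $\sigma$ on $X_0$.

Among the vertices with $\sigma|_{X_v}\ne0$, choose one at which the fractional part of $\varphi$ is least. Then $\sigma|_{X_v}$ vanishes at each node leading to a neighbor with smaller fractional part. The restriction of $\cO_\cX(\sum_w f(w)X_w)$ to $X_v$ is $\cO\bigl(\sum_{vw}(f(w)-f(v))p_{vw}\bigr)$. Hence $\sigma|_{X_v}$ is a nonzero section of
$$\cL|_{X_v}\Bigl((\tilde F-\tilde E)|_{X_v}+\sum_{vw}x_{vw}\,p_{vw}\Bigr).$$
If $X_v$ were rational, this bundle would have degree $-1$. So $X_v$ has positive genus, and $\tilde E$ and $\tilde F$ do not meet it.
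\end{proof}

\section{Graphs with isolated cycles}
\label{sec:graphs}

Fix $G$, $\ell$ and an isolated subgraph $H$. After adding single vertices as components of length zero, we may assume that $H$ contains all of $V(G)$. Call the edges of $G$ outside $H$ \emph{outer}, and orient each of them. Let $G/H$ be the multigraph, possibly with loops, obtained by contracting each component of $H$. For a cycle $Q$ of $G/H$, let $\Lambda(Q)$ be the total length of the components of $H$ that $Q$ visits.

We will replace blocks of $H$ by elliptic curves, reversing the analogy between loops and elliptic curves that underlies \cite{CDPR}. This disturbs the values of a potential by a small amount. To keep the disturbance from changing any slope, we first put one chip in general position on each outer edge. The choice is in the spirit of the isolation lemma \cite{MVV}.

\begin{lemma}\label{lem:generic}
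There are integers $1\le a_e\le\ell(e)$, one for each outer edge, with the following property. For every cycle $Q$ of $G/H$ with $\Lambda(Q)>0$, every choice of signs, and all integers $j_e$ with $|j_e|\le14n^2$,
$$\Bigl|\sum_{e\in Q}\pm\bigl(j_e\,\ell(e)+a_e\bigr)\Bigr|\ >\ 21n^3\Lambda(Q).$$
\end{lemma}

\begin{proof}
Choose the $a_e$ independently and uniformly. Fix $Q$, the signs and the $j_e$. Let $Z$ be a longest component visited by $Q$, so that $\Lambda(Q)\le n\,\ell(Z)$. Some edge $e$ of $Q$ meets $Z$. It is not a bridge, so $\ell(e)\ge N\ell(Z)$. When the other positions are fixed, at most $42n^4\ell(Z)+1$ values of $a_e$ violate the inequality. The probability of a violation is therefore at most $43n^4/N$. There are at most $3^n(29n^2)^n$ inequalities, and $43n^4(87n^2)^n<N$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $G$ have genus $g$, and let $H\subset G$ be isolated with respect to $\ell$. If $r\ge0$ and
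$$(r+1)(g-d+r)\ \le\ m(H),$$
then $G_\ell$ has a divisor of degree $d$ and rank at least $r$.
\end{theorem}

\begin{proof}
Put $m=m(H)$ and $k=g-d+r$. If $k\le0$, then every divisor of degree $d$ works, by (A). So let $k\ge1$, and note that $r,k\le m\le n$. In this proof a \emph{block} is a block $B$ of $H$ of genus $h_B\ge1$, and $V(B)\subset V(G)$ is its vertex set. We write $\|\cdot\|$ for the sum of the absolute values of a divisor.

\medskip
\emph{The curve.} Construct a graph $\Gamma'$ from $G_\ell$ as follows. For each block $B$, delete the paths that replace its edges, keeping the vertices $V(B)$. Then add a vertex $c_B$ joined by one edge to each vertex of $V(B)$. Every component $Z$ of $H$ becomes a tree $Z'$ with at most $\ell(Z)$ edges, and $\Gamma'$ has genus $g-\sum_B h_B$.

Let $X_0$ be a nodal curve with dual graph $\Gamma'$, in which the component $X_B$ at $c_B$ is elliptic and all other components are rational. Choose the nodes $p_v\in X_B$, for $v\in V(B)$, to be linearly independent over $\ZZ$ in the group $X_B(\CC)$. The arithmetic genus of $X_0$ is $g'=g-\sum_B(h_B-1)$. Put $d'=d-\sum_B(h_B-1)$. Then $g'-d'+r=k$ and $0\le d'\le2n$.

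Let $D'$ be the divisor on $\Gamma'$ with one chip on each outer path, at distance $a_e$ from its tail, together with the multiple of a fixed vertex of $G$ that makes the degree equal to $d'$. Then $\|D'\|\le3n$. Theorem \ref{thm:curves}, applied to a smoothing of $X_0$, gives a line bundle $\cL$ of multidegree $D'$ with $r+1$ sections on the generic fiber.

\medskip
\emph{The divisor.} For each block $B$, consider the vectors $y\in\ZZ^{V(B)}$ such that
\begin{equation}\label{eq:trivial}
\sum_v y_v=0,\qquad |y_v|\le6n\ \text{ for all } v,\qquad \cL|_{X_B}\Bigl(\sum_v y_v\,p_v\Bigr)\cong\cO_{X_B}.
\end{equation}
There is at most one, since the points $p_v$ are independent. Call it $y^B$, and put $y^B=0$ if there is none. Choose an effective divisor $\tau^B$ of degree $h_B-1$ on $V(B)$, and put $t^B=\tau^B-y^B$. The divisor $D'$ is supported on vertices common to $\Gamma'$ and $G_\ell$, so
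$$D=D'+\sum_B t^B$$
is a divisor of degree $d$ on $G_\ell$. As $\sum_B|V(B)|\le n$, we have $\sum_B\|t^B\|\le7n^2$.

We claim that $r(D)\ge r$. Suppose not. By Lemmas \ref{lem:test} and \ref{lem:witness}, there are effective divisors $E$ and $F$ on $V(G)$, of degrees $r$ and $k-1$, and a witness $\varphi$ for $D-E+F$ on $G_\ell$. By Lemma \ref{lem:bound}, its slopes are at most
$$\sum_u\bigl|\tfrac12\val(u)-1\bigr|+\|D-E+F\|+\tfrac12\ \le\ n+(3n+7n^2+2n)+\tfrac12$$
in absolute value. Being integers, they are at most $13n^2$ in absolute value.

\medskip
\emph{Slopes on $\Gamma'$.} For $v\in V(B)$, let $\sigma^B_v$ be the sum of the slopes of $\varphi$ leaving $v$ along the edges of $B$. The divisor $D-E+F$ vanishes in the interior of these edges, so by \eqref{eq:path} the slope is constant along each of them. Each edge of $B$ thus contributes $-1$ in total at its two ends, and
$$\sum_v\sigma_v^B=-|E(B)|.$$

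Prescribe slopes $x'$ on $\Gamma'$ by keeping those of $\varphi$ on the edges shared with $G_\ell$, and by setting
$$x'_{vc_B}=\sigma_v^B+t^B_v,\qquad x'_{c_Bv}=-1-\sigma_v^B-t^B_v.$$
All of them are at most $20n^3$ in absolute value. Any potential $\varphi'$ with these slopes satisfies
\begin{equation}\label{eq:transfer}
(D'-E+F+\partial\varphi')(v)=-1\quad\text{at all $v$ other than the $c_B$},\qquad \partial\varphi'(c_B)=0.
\end{equation}
The first equation restates that $\varphi$ is a witness. The second follows from $-|V(B)|+|E(B)|-(h_B-1)=0$.

\medskip
\emph{A potential on $\Gamma'$.} We show that such a $\varphi'$ exists. On each tree $Z'$, choose a function $\psi$ whose increment along every edge is $x'+\frac12$. We look for constants $\kappa_Z$ such that the functions $\psi+\kappa_Z$ extend over the outer paths with the prescribed slopes.

Let $e$ be an outer edge from $u$ to $v$, and let $i_e$ be the first slope of $\varphi$ along it. By \eqref{eq:path}, the slopes along $e$ add up to $(i_e-1)\ell(e)+a_e$. This also holds when $a_e=\ell(e)$. By \eqref{eq:window}, we must solve the inequalities
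\begin{equation}\label{eq:system}
(i_e-1)\ell(e)+a_e\ <\ \psi(v)-\psi(u)+\kappa_{Z(v)}-\kappa_{Z(u)}\ <\ i_e\,\ell(e)+a_e,
\end{equation}
where $Z(v)$ is the component of $H$ containing $v$.

For an oriented cycle $Q$ of $G/H$, let $S(Q)$ be the sum of the upper bounds in \eqref{eq:system} over its forward edges, minus the sum of the lower bounds over its backward edges. Let $\psi(Q)$ be the sum of the increments of $\psi$ across the edges of $Q$, in the direction of travel, and define $\varphi(Q)$ in the same way. A finite system of strict difference inequalities is solvable if and only if its bounds have positive sum around every directed cycle. Crossing one edge and returning along it gives the sum $\ell(e)>0$. So \eqref{eq:system} is solvable provided that
$$S(Q)>\psi(Q)\qquad\text{for every oriented cycle $Q$ of $G/H$}.$$

Since $\varphi$ satisfies \eqref{eq:window}, we know that $S(Q)>\varphi(Q)$. Both $\varphi(Q)$ and $\psi(Q)$ can be regrouped as sums of differences of two values within a single visited component. The bounds on the slopes therefore give
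$$|\varphi(Q)|,\ |\psi(Q)|\ \le\ 21n^3\Lambda(Q).$$
If $\Lambda(Q)=0$, then $S(Q)>0=\psi(Q)$. Otherwise $S(Q)>-21n^3\Lambda(Q)$, and Lemma \ref{lem:generic} forces $S(Q)>21n^3\Lambda(Q)\ge\psi(Q)$. Hence $\varphi'$ exists.

\medskip
\emph{The contradiction.} By \eqref{eq:transfer} and Lemma \ref{lem:section}, there is a block $B$ such that $\cL|_{X_B}(\sum_v y_vp_v)$ has a nonzero section, where $y_v=x'_{c_Bv}$. This bundle has degree zero, so it is trivial. The graph $\Gamma'$ is a subdivision of a graph with at most $n$ edges, whose vertices are those of $G$ and the $c_B$. Hence \eqref{eq:transfer} and Lemma \ref{lem:bound} give
$$\bigl|y_v+\tfrac12\bigr|\ \le\ n+\|D'-E+F\|\ \le\ 6n.$$
So $y$ satisfies \eqref{eq:trivial}, and $y=y^B$. By the definitions of $x'$ and $t^B$, this means that
$$\sigma_v^B=-1-\tau^B_v<0\qquad\text{for every }v\in V(B).$$

Now choose $v\in V(B)$ at which $\varphi$ is least. Along each edge of $B$ leaving $v$ the slope is constant, and the value at the other end is at least $\varphi(v)$. That slope is therefore nonnegative. Thus $\sigma_v^B\ge0$, a contradiction.
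\end{proof}

\begin{corollary}\label{cor:chips}
Let $H$ be isolated, and put $\delta=g-m(H)$. If $r\ge0$ and $\rho(g,r,d)\ge0$, then $G_\ell$ has a divisor of rank at least $r$ and degree $d+\lceil\delta/(r+1)\rceil$. In particular, one extra chip suffices in every rank $r\ge\delta-1$.
\end{corollary}

\begin{proof}
Raising the degree by one raises $\rho$ by $r+1$, and Theorem \ref{thm:main} applies once $\rho\ge\delta$.
\end{proof}

\begin{corollary}\label{cor:half}
If $H$ is isolated, then $G_\ell$ has a divisor of degree $g-1$ and rank at least $\lfloor\sqrt{m(H)}\rfloor-1$.
\end{corollary}

\section{Families of examples}
\label{sec:examples}

\begin{example}[Cactus graphs]
If every edge of $G$ lies on at most one cycle, take $H=G$. Condition \eqref{eq:isolated} is empty and $m(H)=g$. We recover the full conjecture for these graphs \cite{Duong}.
\end{example}

\begin{example}[Loops strung along a graph]
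Start with a graph of genus $\delta$, and insert any number of two-edge cycles in series along its edges. Assume that these cycles are isolated. The genus $g$ can be arbitrarily large, but the conjecture holds whenever $\rho\ge\delta$, and it holds up to one chip in every rank $r\ge\delta-1$. For a necklace, where $\delta=1$, only the case $\rho=0$ is left.
\end{example}

\begin{example}[Truncated graphs]
Let $G_0$ be any trivalent graph of genus $g_0$. Replace each vertex by a triangle, and give the edges of $G_0$ any lengths that satisfy \eqref{eq:isolated}. Their ratios and common divisors are unrestricted. Here $g=3g_0-2$ and $m(H)=2g_0-2$. Hence divisors of degree $d$ and rank at least $r$ exist whenever
$$(r+1)(g-d+r)\le\tfrac23(g-1).$$
In degree $g-1$ we obtain rank at least $\lfloor\sqrt{2(g-1)/3}\rfloor-1$, with no assumption on the expansion or the width of $G_0$.
\end{example}

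Although \eqref{eq:isolated} is a strong condition, isolated cycles are common when lengths are measured on a logarithmic scale. Choose the lengths independently from $\{1,\dots,T\}$, with the probability of $j$ proportional to $1/j$. The \emph{lower logarithmic density} of a set of length functions is the lower limit of its probability as $T\to\infty$.

\begin{corollary}
There is an absolute constant $c>0$ with the following property. Let $G$ be a trivalent planar graph of genus $g$. For a set of $\ell$ of lower logarithmic density at least $1-e^{-cg}$, the graph $G_\ell$ has a divisor of degree $d$ and rank at least $r$ whenever $r\ge0$ and $(r+1)(g-d+r)\le cg$.
\end{corollary}

\begin{proof}
A plane embedding has $g+1$ faces of total length $6(g-1)$, so at least half of them have length at most $11$. The boundary of each such face contains a cycle, and it meets or is joined by an edge to the boundaries of at most $66$ faces. We can therefore choose at least $g/132$ disjoint cycles of length at most $11$, no two of which are joined by an edge.

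As $T\to\infty$, with probability tending to one any two lengths differ by a factor greater than $nN$. Conditionally on this event, their order is uniformly random. Call a chosen cycle \emph{good} if all its edges are shorter than all the other edges that meet it. These events are independent, and each has probability at least $\binom{22}{11}^{-1}$. The union of the good cycles is isolated. The claim follows from Chernoff's bound and Theorem \ref{thm:main}.
\end{proof}

\section{Conclusions and Open Questions}

Each isolated cycle contributes its full share to the Brill--Noether number, in every rank and whatever the rest of the graph looks like. The other cycles contribute nothing in our argument. In particular, Theorem \ref{thm:main} says very little about a $2$-connected graph whose edges have comparable lengths.

Isolation is used only in Lemma \ref{lem:generic}, where we avoid all possible coincidences at once. Can the factor $N$ be replaced by a polynomial in $n$? Is it enough to assume that the graph has $m$ disjoint cycles?

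A block of large genus is counted only once in $m(H)$, since we replace it by a single elliptic curve. Theorem \ref{thm:curves} allows components of any genus. Is there a way to transfer special line bundles on such a component to divisors on the vertices of the block, so that $m(H)$ can be replaced by a fixed fraction of the genus of $H$? Taking $H=G$, this would prove Baker's conjecture up to a constant factor.

\begin{thebibliography}{99}

\bibitem{AB} O.~Amini and M.~Baker, \emph{Linear series on metrized complexes of algebraic curves}, Math. Ann. 362 (2015), 55--106.

\bibitem{ACGH} E.~Arbarello, M.~Cornalba, P.~Griffiths and J.~Harris, \emph{Geometry of Algebraic Curves, Volume I}, Springer, 1985.

\bibitem{AR} S.~Atanasov and D.~Ranganathan, \emph{A note on Brill--Noether existence for graphs of low genus}, Michigan Math. J. 67 (2018), 175--198.

\bibitem{Baker} M.~Baker, \emph{Specialization of linear systems from curves to graphs}, with an appendix by B.~Conrad, Algebra Number Theory 2 (2008), 613--653.

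\bibitem{BJ} M.~Baker and D.~Jensen, \emph{Degeneration of linear series from the tropical point of view and applications}, in: Nonarchimedean and Tropical Geometry, Springer, 2016.

\bibitem{BN} M.~Baker and S.~Norine, \emph{Riemann--Roch and Abel--Jacobi theory on a finite graph}, Adv. Math. 215 (2007), 766--788.

\bibitem{BLR} S.~Bosch, W.~L\"utkebohmert and M.~Raynaud, \emph{N\'eron Models}, Springer, 1990.

\bibitem{Cap} L.~Caporaso, \emph{Algebraic and combinatorial Brill--Noether theory}, arXiv:1106.1140.

\bibitem{CM} K.~Christ and Q.~Ma, \emph{Bounding the number of graph refinements for Brill--Noether existence}, arXiv:2304.07405.

\bibitem{CDPR} F.~Cools, J.~Draisma, S.~Payne and E.~Robeva, \emph{A tropical proof of the Brill--Noether theorem}, Adv. Math. 230 (2012), 759--776.

\bibitem{DSW} J.~van Dobben de Bruyn, H.~Smit and M.~van der Wegen, \emph{Discrete and metric divisorial gonality can be different}, arXiv:2106.12568.

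\bibitem{Duong} Phan Thi Ha Duong, \emph{Brill--Noether conjecture on cactus graphs}, Acta Math. Vietnam. 47 (2022).

\bibitem{Fulton} W.~Fulton, \emph{Intersection Theory}, second edition, Springer, 1998.

\bibitem{HKN} J.~Hladk\'y, D.~Kr\'al' and S.~Norine, \emph{Rank of divisors on tropical curves}, J. Combin. Theory Ser. A 120 (2013), 1521--1538.

\bibitem{Luo} Y.~Luo, \emph{Rank-determining sets of metric graphs}, J. Combin. Theory Ser. A 118 (2011), 1775--1793.

\bibitem{Man} M.~Manjunath, \emph{Asymptotic Brill--Noether existence at the half-canonical degree: energy pairing, Cheeger inequality and covering radii}, arXiv:2607.15213.

\bibitem{MVV} K.~Mulmuley, U.~Vazirani and V.~Vazirani, \emph{Matching is as easy as matrix inversion}, Combinatorica 7 (1987), 105--113.

\bibitem{Serre} J.-P.~Serre, \emph{Algebraic Groups and Class Fields}, Springer, 1988.

\end{thebibliography}

\end{document}
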